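\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\J{\mathbb{J}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\ol{\overline}
\def\pl{\partial}
\def\ep{\varepsilon}
\def\gO{\Omega}
\DeclareMathOperator{\dist}{dist}

\title[Neumann problems on domains with corners]{Necessary and sufficient conditions for comparison in Neumann problems on domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlinear Neumann conditions for degenerate elliptic PDEs at corners of any dimension, with no convexity or homogeneity assumption. On an orthant, we prove that comparison holds with the classical vanishing viscosity rate $\sqrt\ep$ if and only if the boundary conditions are the natural boundary conditions of a strongly convex Lagrangian. For linear conditions no rate is needed: the sufficient condition found by Dupuis and Ishii in 1991 is also necessary for the comparison principle. In both statements the equations may contain additional unconstrained variables. We also construct the Lagrangian whenever the directions of reflection form a stable system. This yields a comparison and existence theorem for nonlinear boundary conditions with variable coefficients on curved domains with corners.
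\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1\le k\le n$, $\I=\{1,\dots,k\}$ and $\gO=\{x\in\R^n: x_i>0 \text{ for } i\in\I\}$. This paper concerns the boundary value problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&F(D^2u,Du,u,x)=0 \quad\text{in }\gO,\\
&H_i(Du)=0\quad\text{on }\pl_i\gO:=\ol\gO\cap\{x_i=0\},\quad i\in\I,
\end{aligned}\right.
\end{equation}
where $F$ is degenerate elliptic and solutions are understood in the viscosity sense. For $I\subset\I$, let $\R^I$ be the span of the basis vectors $e_i$, $i\in I$. The standing assumptions on the boundary operators are the following.
\begin{itemize}
\item[(B1)] $H_i(p)=-p_i+h_i(p)$, where $h_i$ is Lipschitz continuous on $\R^n$ and independent of $p_i$.
\item[(B2)] For each nonempty $I\subset\I$ there is $\xi^I\in\R^I$, with $\xi^I_i>0$ for $i\in I$, such that $H_i(p-t\xi^I)\ge H_i(p)+t$ for all $i\in I$, $p\in\R^n$, $t\ge0$.
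\end{itemize}
Any Lipschitz, uniformly oblique condition takes the form (B1) once it is solved for the normal derivative. Condition (B2) expresses obliqueness at the edges. For linear $H_i$ it is the completely-$\mathcal S$ condition of the theory of reflecting Brownian motion \cite{TW}.

On smooth domains, obliqueness is enough for the comparison principle \cite{L,I,B93,B99} and for vanishing viscosity estimates \cite{JG}. At a corner the conditions on different faces interact. For $H_i(p)=-\gamma^i\cdot p$, Dupuis and Ishii \cite{DI} obtained comparison from the following hypothesis, which they had introduced for the Skorokhod problem \cite{DIs}.
\begin{itemize}
\item[(DI)] There is a compact convex neighborhood $B$ of $0$ such that, for each $i\in\I$, $z\in\pl B$ and outward normal $p$ to $B$ at $z$, we have $\gamma^i\cdot p\ge0$ if $z_i>-1$ and $\gamma^i\cdot p\le0$ if $z_i<1$.
\end{itemize}
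Nonlinear conditions at corners arise in the control of queueing networks. Biswas, Ishii, Saha and Wang \cite{BISW} treated a family of convex, nondecreasing $h_i$ which are positively homogeneous up to a translation. Ishii and Kumagai \cite{IK} dispensed with homogeneity for $n=2$ under an extra geometric hypothesis, and left the general case open.

These results give sufficient conditions. They rest on a test function $f\in C^{1,1}$ such that
\begin{equation}\label{sign}
H_i(Df(z))\ge0\ \text{ if } z_i\le0,\qquad H_i(Df(z))\le0\ \text{ if } z_i\ge0\qquad(i\in\I).
\end{equation}
Our purpose is to determine when such a function exists, and whether it is required by the problem or only by the method.

The answer involves the nonlinear projections
\[
T_ip:=p+H_i(p)e_i,
\]
which move $p$ along $e_i$ onto $\{H_i=0\}$. Let $K\subset\R^n$ be convex. We call $\eta:K\to\R$ a \emph{Lagrangian on $K$} if
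\[
\eta-|p|^2\text{ is convex},\qquad T_iK\subset K\quad\text{and}\quad\eta\circ T_i\le\eta\text{ on }K\qquad(i\in\I).
\]
For smooth $\eta$ on $\R^n$, the last inequality says that $H_i(p)=0$ exactly when $\pl\eta/\pl p_i=0$. The conditions in \eqref{P} are then the natural boundary conditions of the functional $\int_\gO\eta(Du)\,dx$. We use a local and a global form of this property.
\begin{itemize}
\item[(C)] Every ball lies in a compact convex set on which there is a Lipschitz continuous Lagrangian.
\item[(Q)] There is a Lagrangian on $\R^n$ with $0\le\eta(p)\le C(1+|p|^2)$.
\end{itemize}
Restriction to sublevel sets shows that (Q) implies (C). We also pose \eqref{P} on $\gO_m:=\gO\times\R^m$, with $H_i$ acting on the first $n$ components of the gradient. The added variables are called \emph{passive}. Our main results are as follows.

\begin{enumerate}
\item Condition (C) is equivalent to the existence of test functions satisfying \eqref{sign}. It is also equivalent to comparison on all $\gO_m$ with the rate $\sqrt\ep$ for vanishing viscosity, known in the whole space from \cite{CL}. The rate for first order equations alone forces (C). See Theorem \ref{main}.
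\item For linear $H_i$, the comparison principle holds on all $\gO_m$, for all $F$ with the usual structure conditions, if and only if (DI) holds. When (DI) fails, comparison fails for one explicit Bellman equation with Lipschitz coefficients. See Theorem \ref{linear}.
\item Condition (Q) holds whenever the directions of reflection are stable in the sense of Definition \ref{stable}. Under this hypothesis, comparison and existence hold on curved domains with corners, for nonconvex boundary operators depending on $(x,u,Du)$. See Theorems \ref{eta} and \ref{comp}. The boundary operators of \cite{BISW,IK} are included in every dimension, without the additional hypotheses made there.
\end{enumerate}
The necessity proofs use $k$ passive variables. For nonlinear $H_i$ they also use the rate, and we do not claim that (C) follows from comparison alone.

As in \cite{IK}, the test function is a convex conjugate, here that of $\eta$. We build $\eta$ by induction on the number of faces, as a supremum of Lagrangians for fewer faces corrected by squared seminorms. For the converse, we let the passive variables steer a reference point from face to face. The solution, blown up around that point, satisfies a weak form of \eqref{sign}, and its conjugate yields a Lagrangian.

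Section 2 collects preliminary facts. Section 3 introduces stability, and Section 4 constructs $\eta$. Section 5 contains the comparison theorem. The two characterizations are proved in Sections 6 and 7.

\section{Some preliminaries}

Let $I(x)$ be the set of indices of the faces containing $x$. An upper semicontinuous $u:\ol\gO\to\R$ is a subsolution of \eqref{P} if
\[
\min\{F(X,p,u(x),x),\ H_i(p)\ (i\in I(x))\}\le0
\]
for all $x\in\ol\gO$ and $(p,X)\in\ol J^{2,+}u(x)$, the semijets being relative to $\ol\gO$. Lower semicontinuous supersolutions are defined symmetrically. \emph{Comparison holds} if every bounded subsolution lies below every bounded supersolution.

Write $\J=\left(\begin{smallmatrix}\mathrm{Id}&-\mathrm{Id}\\-\mathrm{Id}&\mathrm{Id}\end{smallmatrix}\right)$. We use \cite[Theorem 3.2]{CIL} in the following form. If $u(x)-v(y)-\phi(x,y)$ has a local maximum at $(\hat x,\hat y)$, with $\phi$ quadratic and $D^2\phi=\beta\J$, $\beta>0$, then there are $X,Y$ with $(D_x\phi,X)\in\ol J^{2,+}u(\hat x)$, $(-D_y\phi,Y)\in\ol J^{2,-}v(\hat y)$ and
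\begin{equation}\label{sums}
-3\beta\,\mathrm{Id}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\beta\J.
\end{equation}

\begin{lemma}\label{psi}
Assume {\rm(B1)} and {\rm(B2)}.

{\rm(i)} There is a smooth $\psi\ge0$ on $\ol\gO$, bounded together with its derivatives, such that $H_i(p+tD\psi(x))\ge H_i(p)+t$ for $x\in\pl_i\gO$, $p\in\R^n$, $t\ge0$.

{\rm(ii)} If $I\ne\emptyset$, $p\in\R^n$, and $a\in\R^I$ has nonnegative entries, then $H_i(p+a)\le H_i(p)$ for some $i\in I$.
\end{lemma}

\begin{proof}
(i) Put $c_I(x)=\Lambda^{|I|}\exp(-\Lambda^{-|I|}\xi^I\cdot x)$ and $\psi=\sum_{I\neq\emptyset}\Lambda^{|I|}c_I$, so that $D\psi=-\sum c_I\xi^I$. If $\Lambda$ is large, then on $\pl_i\gO$ we have $c_{\{i\}}=\Lambda$ and $c_{I\cup\{i\}}\ge\Lambda c_I$ for $\emptyset\ne I\not\ni i$. Hence
\[
H_i(p+tD\psi)-H_i(p)\ge t\Lambda+t\sum_{\emptyset\ne I\not\ni i}\big(\Lambda-\mathrm{Lip}(H_i)|\xi^I|\big)c_I\ge t.
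\]

(ii) We may assume that $I$ is the support of $a$. Take the largest $t$ for which $a'=a-t\xi^I$ has nonnegative entries. Then $H_i(p+a)\le H_i(p+a')$ for all $i\in I$, and $a'$ has smaller support. We conclude by induction.
\end{proof}

By (ii), classical sub- and supersolutions are also viscosity sub- and supersolutions. Perron's method \cite[Section 4]{CIL} therefore applies. Between a bounded classical subsolution and a larger bounded classical supersolution there is a function $u$ whose semicontinuous envelopes $u^*$ and $u_*$ are a subsolution and a supersolution. This does not require comparison.

For small $c>0$, the function $\psi_1=2\psi+c\sqrt{1+|x|^2}$ also satisfies the inequality in (i). It has bounded derivatives and tends to $\infty$ with $|x|$.

\begin{lemma}\label{signlem}
Let $\eta$ be a Lagrangian on $K$, and let $p$ maximize $z\cdot p-\eta(p)$ over $K$. Then $H_i(p)\ge0$ if $z_i\le0$, and $H_i(p)\le0$ if $z_i\ge0$.
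\end{lemma}

\begin{proof}
Strong convexity gives $\eta(p)\ge\eta(T_ip)\ge\eta(p)+z_iH_i(p)+H_i(p)^2$.
\end{proof}

\begin{lemma}\label{homog}
If the $H_i$ are positively one-homogeneous, then {\rm(C)} implies {\rm(Q)}.
\end{lemma}

\begin{proof}
Take $K$ and $\eta$ from (C), with $K$ containing the unit ball. The gauge $\sigma$ of $K$ is comparable to $|p|$, and $\sigma\circ T_i\le\sigma$. Extend $\eta-|p|^2$ to a convex Lipschitz function on $\R^n$, and add a constant so that $0\le\eta\le C(1+|p|^2)$. Set
\[
\theta=\sup_{\lambda>0}\theta_\lambda,\qquad\theta_\lambda(p)=\lambda^2\eta(p/\lambda)+A\big(\lambda\sigma(p)-\lambda^2/4\big).
\]
For large $A$ we have $A\sigma^2\le\theta\le C_A|p|^2$, and $\theta-|p|^2$ is convex. If $\lambda\ge\sigma(p)$, then $\theta_\lambda(T_ip)\le\theta_\lambda(p)$. If $\lambda<\sigma(p)$, then $\theta_\lambda(T_ip)\le(C'+3A/4)\sigma(p)^2\le\theta(p)$, provided $A\ge4C'$. Thus $\theta\circ T_i\le\theta$.
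\end{proof}

\section{Stable directions of reflection}

\begin{definition}\label{stable}
Let $\nu_1,\dots,\nu_k$ be linearly independent, and let $\Gamma_i$ be compact subsets of $\{\gamma:\gamma\cdot\nu_i>0\}$. Consider all sequences $p^0=0,p^1,p^2,\dots$ in which each step satisfies
\[
p^{l+1}-p^l\in\R\nu_i\quad\text{and}\quad|\gamma\cdot p^{l+1}|\le1\qquad\text{for some }i\text{ and some }\gamma\in\Gamma_i.
\]
The family $(\Gamma_i)$ is \emph{stable} if all these sequences stay in one ball $\{|p|\le M\}$.
\end{definition}

After a linear change of variables, $\nu_i=e_i$. Replacing each $\gamma\in\Gamma_i$ by $\gamma/\gamma_i$ does not affect stability. In this section and the next we normalize in this way, so that $\gamma_i=1$ on $\Gamma_i$, and we assume (B1) and
\begin{itemize}
\item[(B3)] There is a stable family such that $H_i(q)-H_i(p)\in\Gamma_i\cdot(p-q)$ whenever $p-q\in\R^\I$ and $i\in\I$.
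\end{itemize}

\begin{example}
For $k=1$ every family is stable. In general, suppose that $\sum_{j\in\I\setminus\{i\}}|\gamma_j|w_j\le\beta w_i$ for all $\gamma\in\Gamma_i$, with weights $w_j>0$ and $\beta<1$. Then the sequences cannot leave the box $\{|p_j|\le Aw_j\}$ when $A$ is large. So (B3) holds whenever $(h_1,\dots,h_k)$ is a strict contraction in $(p_1,\dots,p_k)$ for a weighted maximum norm. This covers the operators of \cite{BISW,IK}, with arbitrary costs of reflection, and their inf-sup analogues. Remark \ref{sharp} gives further examples.
\end{example}

For $\emptyset\ne J\subset\I$, let $K_J\subset\R^J$ be the closed convex hull of the points reached in Definition \ref{stable} using only indices in $J$. It is the unit ball of a norm $\|\cdot\|$ on $\R^J$, with $|p|/M\le\|p\|\le\sqrt k|p|$, and
\begin{equation}\label{K}
p+(t-\gamma\cdot p)e_i\in K_J\qquad\text{for }p\in K_J,\ i\in J,\ \gamma\in\Gamma_i,\ |t|\le1.
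\end{equation}
If the normalized directions are perturbed by at most $1/(2M)$, then \eqref{K} holds for $2K_J$. Hence small neighborhoods of a stable family are stable. We write $\Sigma_J=\{p:H_i(p)=0\text{ for }i\in J\}$.

\begin{lemma}\label{fix}
{\rm(i)} For each $p\in\R^n$, the set $\Sigma_J\cap(p+\R^J)$ consists of one point $\pi_J(p)$, and $\|\pi_J(p)-p\|\le\max_{i\in J}|H_i(p)|$.

{\rm(ii)} There is $\xi^J\in\R^J$, with positive entries on $J$, such that $\gamma\cdot\xi^J\ge1$ for $\gamma\in\Gamma_i$, $i\in J$. In particular {\rm(B2)} holds.
\end{lemma}

\begin{proof}
(i) Let $\rho=\max_J|H_i(p)|$. By (B3) and \eqref{K}, each $T_i$, $i\in J$, maps $p+\rho K_J$ into itself. By Brouwer's theorem their average has a fixed point there, and this point lies in $\Sigma_J$. If there were two points, their difference $w$, scaled so that $\|w\|=1$, would be orthogonal to some element of each $\Gamma_i$, $i\in J$. Then $w\pm e_i\in K_J$ for all $i\in J$ by \eqref{K}, which contradicts $\|w\|=1$.

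(ii) Consider the map that replaces $\xi_i$ by $(\xi_i+1-\min_{\Gamma_i}\gamma\cdot\xi)_+$. By \eqref{K} and convexity, it preserves the set of points of $K_J$ with nonnegative entries. A fixed point $\xi$ of the average of these maps over $i\in J$ satisfies $\min_{\Gamma_i}\gamma\cdot\xi\ge1$. Take $\xi^J=2\xi+\ep\sum_Je_i$ with $\ep>0$ small.
\end{proof}

\section{Convex function $\eta$}

\begin{theorem}\label{eta}
Assume {\rm(B1)} and {\rm(B3)}, and let $L\ge1$ be a Lipschitz constant of the $H_i$. For each $q\in\Sigma_\I$ there is a Lagrangian $\eta$ on $\R^n$ such that
\[
0\le\eta(p)\le C|p-q|^2,\qquad C=C(k,M,L).
\]
In particular {\rm(Q)} holds.
\end{theorem}

\begin{proof}
We show by induction on $|J|$ that for $J\subset\I$ and $q\in\Sigma_J$ there is $\eta_{J,q}$ with
\[
\eta_{J,q}-|p|^2\text{ convex},\quad 0\le\eta_{J,q}\le C|p-q|^2,\quad\eta_{J,q}\circ T_j\le\eta_{J,q}\ \ (j\in J).
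\]
All constants depend only on $k,M,L$. We start with $\eta_{\emptyset,q}=|p-q|^2$.

{\sc The construction.} Let $J\ne\emptyset$. Write $p=p'+p''$ with $p'\in\R^J$ and $p''\perp\R^J$. For $I\subset J$, define the seminorm $\|p'\|_I=\min\{\|p'+a\|:a\in\R^I\}$. Put
\[
\lambda=\frac1{4M+1},\qquad\frac1{a_l}=1-\frac l{2k}\lambda^{k-l}\quad(0\le l\le k).
\]
Then $a_0=1$, $a_l\le2$, and
\begin{equation}\label{weights}
a_l(\lambda/a_{l+1}+1-\lambda)<1\qquad(0\le l<k).
\end{equation}
For $q\in\Sigma_J$ and $I\subsetneq J$, set
\[
\theta_{q,I}(p)=a_{|I|}\|p'-q'\|_I^2+\ep\,\eta_{I,q}(p)-A|p''-q''|^2,\qquad\theta=\sup_{q,I}\theta_{q,I},
\]
where $\ep\in(0,1]$ is small and $A$ is large.

Given $p$ and $q$, write $r=\|p'-q'\|$, $s=|p''-q''|$ and $d=\|p-\pi_J(p)\|$. Lemma \ref{fix}, applied at $q'+p''$, gives $r\le d+Ls$. Hence $\theta_{q,I}(p)\le C(r^2+s^2)-As^2\le2Cd^2$ for large $A$. The choice $q=\pi_J(p)$ shows that $\theta\ge0$. For $q_0\in\Sigma_J$, define
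\[
\eta_{J,q_0}(p)=\ep^{-1}\big(\theta(p)+A|p''-q_0''|^2\big).
\]
Since $d\le L|p-q_0|$, this function has the required bounds. Since $|p''-q_0''|^2-|p''-q''|^2$ is affine, $\eta_{J,q_0}-|p|^2$ is a supremum of convex functions.

{\sc The effect of $T_j$.} It remains to prove that $\theta_{q,I}(T_jp)\le\theta(p)$ for $j\in J$. If $j\in I$, then $\theta_{q,I}(T_jp)\le\theta_{q,I}(p)$ by induction. Note that $|T_jp-q|\le(1+L)|p-q|$. Thus, if $r\le2Ls$, we have $\theta_{q,I}(T_jp)\le(C-A)s^2\le0$.

Assume now that $j\notin I$ and $r>2Ls$. By (B3),
\[
w:=(T_jp)'-q'=p'-q'+\big(t-\gamma\cdot(p'-q')\big)e_j
\]
for some $\gamma\in\Gamma_j$, where $t=H_j(q'+p'')$ and so $|t|\le r/2$. By \eqref{K}, $w+\tau e_j\in rK_J$ for $|\tau|\le r/2$. The convex function $\tau\mapsto\|w+\tau e_j\|_I$ is therefore at most $r$ at $\tau=\pm r/2$. Its minimum is $b:=\|p'-q'\|_{I\cup\{j\}}\le r$. Looking at the $j$th coordinate, we see that the minimum is attained at some $\tau_*$ with $|\tau_*|\le2Mr$. Now $0$ is a convex combination of $\tau_*$ and one of $\pm r/2$, with weight at least $\lambda$ on $\tau_*$. Consequently
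\[
\|w\|_I^2\le\lambda b^2+(1-\lambda)r^2.
\]
Let $l=|I|$ and $\Theta=\max\{r^2,a_{l+1}b^2\}$. The functions $\theta_{q,\emptyset}$ and $\theta_{q,I\cup\{j\}}$ show that $\theta(p)\ge\Theta-As^2$. (If $I\cup\{j\}=J$, then $b=0$ and the first function suffices.) Since $\eta_{I,q}(T_jp)\le Cr^2$, we obtain from \eqref{weights}, for small $\ep$,
\[
\theta_{q,I}(T_jp)\le\big[a_l(\lambda/a_{l+1}+1-\lambda)+C\ep\big]\Theta-As^2\le\theta(p).\qedhere
\]
\end{proof}

\section{Comparison principle}

We assume that $F$ is continuous up to the boundary and satisfies the structure conditions used in \cite{IK}. Moduli are continuous, nondecreasing, and vanish at $0$.
\begin{itemize}
\item[(F1)] $u\mapsto F(X,p,u,x)-\mu u$ is nondecreasing for some $\mu>0$.
\item[(F2)] $|F(X,p,u,x)-F(Y,q,u,x)|\le L_F(|X-Y|+|p-q|)$.
\item[(F3)] For some modulus $\omega$, the inequalities \eqref{sums} imply
\[
F(Y,p,u,y)-F(X,p,u,x)\le\omega\big(\beta|x-y|^2+|x-y|(1+|p|)\big).
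\]
\end{itemize}

A \emph{domain with corners} is a bounded open set $\cO\subset\R^n$ whose boundary is a finite union of compact faces $\pl_i\cO$, with the following property. Near each $x_0\in\pl\cO$ there is a $C^3$ diffeomorphism $\Psi$, with $\Psi(x_0)=0$, which locally maps $\cO$ onto $\gO$, with $k=|I(x_0)|$, and the faces through $x_0$ onto the faces of $\gO$. Let $\nu_i$ be the inward normal to $\pl_i\cO$. We consider
\begin{equation}\label{PO}
F(D^2u,Du,u,x)=0\ \text{ in }\cO,\qquad B_i(x,u,Du)=0\ \text{ on }\pl_i\cO,
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(B4)] $B_i(x,r,p)$ is continuous, and nondecreasing in $r$. For each $r$ there is a concave modulus $\omega_r$ with
\[
|B_i(x,r,p)-B_i(y,r,p)|\le\omega_r(|x-y|(1+|p|)).
\]
\item[(B5)] For each $x_0\in\pl\cO$ there are compact convex sets $\Gamma_i$, $i\in I(x_0)$, stable for the normals $\nu_i(x_0)$, such that $B_i(x,r,q)-B_i(x,r,p)\in\Gamma_i\cdot(p-q)$ for all $r,p,q$ and all $x\in\pl_i\cO$ near $x_0$.
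\end{itemize}

\begin{theorem}\label{comp}
Assume {\rm(F1)--(F3)}. Comparison holds
\begin{itemize}
\item[(a)] for \eqref{P} under {\rm(B1)}, {\rm(B2)} and {\rm(Q)}, and in particular under {\rm(B1)} and {\rm(B3)};
\item[(b)] for \eqref{PO} under {\rm(B4)} and {\rm(B5)}.
\end{itemize}
In both cases, if $F(0,0,0,\cdot)$ is bounded, there is a unique bounded continuous solution.
\end{theorem}

\begin{proof}
In case (a) we write $\cO=\gO$ and $B_i=H_i$.

{\sc Step 1: strict inequalities.} We first extend Lemma \ref{psi} to case (b). In the chart at $x_0$, take $\xi=\xi^\I$ from Lemma \ref{fix}(ii) and set $\varrho=\xi\cdot\Psi+\sum_{j>k}\Psi_j^2$. Near $x_0$, we have $\varrho>0$ on $\ol\cO\setminus\{x_0\}$ and $\gamma\cdot D\varrho>0$ for all $\gamma\in\Gamma_i$. So, for small $c>0$, adding $t\,D(c-\varrho)_+^3$ to $p$ never decreases $B_i$, and near $x_0$ it increases $B_i$ by at least a fixed multiple of $t$. A finite positive combination of such functions gives $\psi$, and we put $\psi_1=\psi$. Part (ii) of Lemma \ref{psi} carries over with the same proof.

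The functions $\pm(A\psi+A')$, with $1\ll A\ll A'$, are barriers. Hence existence follows from comparison by Perron's method.

Suppose that comparison fails for a pair $u,v$. Replace it by $u-\rho(\psi_1+A)$ and $v+\rho(\psi_1+A)$, with $A$ large and $\rho>0$ small. By (F1) and (F2), the viscosity inequalities now hold with right-hand sides $-\rho$ and $\rho$, and $u-v$ attains a positive maximum at some $x_0$. Fix $r_0\in(v(x_0),u(x_0))$ and a small closed ball $U$ centered at $x_0$.

{\sc Step 2: Lagrangians with a parameter.} Consider case (b) with $x_0\in\pl\cO$, and number the faces so that $I(x_0)=\I$. Set $b_i(x,p)=B_i(x,r_0,D\Psi(x)^Tp)$ for $x\in\pl_i\cO\cap U$. Then $b_i(x,q)-b_i(x,p)\in\Gamma_i'\cdot(p-q)$, where the $\Gamma_i'$ are small compact convex neighborhoods of $D\Psi(x_0)\Gamma_i$, and are therefore stable. Moreover, for some $L_1$,
\[
|b_i(x,p)-b_i(y,p)|\le\rho/2+L_1|x-y|(1+|p|).
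\]
For $R\ge1$ and $(p,\zeta)\in\R^{2n}$, define
\[
b_i^R(p,\zeta)=\min_{y\in\pl_i\cO\cap U,\ |q|\le R}\Big[b_i(y,q)+\max_{\gamma\in\Gamma_i'}\gamma\cdot(q-p)+2L_1|\zeta-R(y-x_0)|\Big].
\]
This function is $2L_1$-Lipschitz in $\zeta$, it satisfies $b_i^R(q,\zeta)-b_i^R(p,\zeta)\in\Gamma_i'\cdot(p-q)$, and
\begin{equation}\label{bR}
b_i(x,p)-\rho/2\le b_i^R(p,R(x-x_0))\le b_i(x,p)\qquad\text{for }|p|\le R.
\end{equation}
Define $H_i^R(p,\zeta)$ as the unique $t$ with $b_i^R(p+te_i,\zeta)=0$. It has the sign of $b_i^R$. The $H_i^R$ satisfy (B1) and (B3) on $\R^{2n}$, with Lipschitz constants and values at the origin bounded independently of $R$. By Lemma \ref{fix}(i) and Theorem \ref{eta}, they have a Lagrangian $\eta_R$ with
\begin{equation}\label{etaR}
0\le\eta_R(p,\zeta)\le C_0(1+|p|^2+|\zeta|^2),\qquad C_0\text{ independent of }R.
\end{equation}

In case (a) we take $\Psi(x)=x-x_0$, $b_i=b_i^R=H_i$ and $\eta_R=\eta(p)+|\zeta|^2$. In case (b) with $x_0\in\cO$, we take the same $\Psi$ and $\eta_R=|p|^2+|\zeta|^2$.

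{\sc Step 3: doubling of variables.} Fix $\delta>0$ so small that $\kappa:=5C_0\delta^2$ satisfies $L_F\kappa<\rho$. Let $\alpha\to\infty$, put $R=\delta\sqrt\alpha$, and set
\begin{align*}
g(z,\zeta)&=\max_p\,[z\cdot p-\eta_R(p,\zeta)],\\
\phi(x,y)&=\alpha^{-1}g\big(\alpha(\Psi(x)-\Psi(y)),R(x-x_0)\big)+2C_0\delta^2|x-x_0|^2.
\end{align*}
By \eqref{etaR}, $\phi(x_0,x_0)\le0$ and $\phi\ge c\alpha|x-y|^2+C_0\delta^2|x-x_0|^2-C_0/\alpha$ with $c>0$. It follows in the usual way that maximum points $(\hat x,\hat y)$ of $u(x)-v(y)-\phi$ on $(\ol\cO\cap U)^2$ satisfy
\[
\hat x,\hat y\to x_0,\quad\alpha|\hat x-\hat y|^2\to0,\quad u(\hat x)\to u(x_0),\quad v(\hat y)\to v(x_0).
\]
Let $(\hat z,\hat\zeta)$ be the corresponding argument of $g$, and let $p$ be the maximizer in the definition of $g(\hat z,\hat\zeta)$. Since $\hat z$ is a subgradient of $\eta_R(\cdot,\hat\zeta)$ at $p$, there is $w$ with $(\hat z,w)\in\pl\eta_R(p,\hat\zeta)$. Strong convexity and \eqref{etaR} give
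\[
|p|+|w|\le C(1+|\hat z|+|\hat\zeta|)=o(\sqrt\alpha).
\]
In particular, $|p|\le R$ for large $\alpha$. Strong convexity also gives
\[
g(z,\zeta)\le g(\hat z,\hat\zeta)+p\cdot(z-\hat z)-w\cdot(\zeta-\hat\zeta)+\tfrac14|z-\hat z|^2.
\]
Thus $(\hat x,\hat y)$ remains a maximum point when $\phi$ is replaced by
\[
\hat\phi=p\cdot(\Psi(x)-\Psi(y))+\frac\alpha4\Big|\Psi(x)-\Psi(y)-\frac{\hat z}\alpha\Big|^2-\frac R\alpha w\cdot x+2C_0\delta^2|x-x_0|^2.
\]
At $(\hat x,\hat y)$ we have
\[
P:=D_x\hat\phi=D\Psi(\hat x)^Tp+o(1),\qquad Q:=-D_y\hat\phi=D\Psi(\hat y)^Tp,
\]
and $P-Q\to0$ because $|p||\hat x-\hat y|\to0$. The Hessian of $\hat\phi$ there, evaluated on $(a,b)\in\R^{2n}$, is at most
\begin{multline*}
C|p|\big(|a-b|(|a|+|b|)+|\hat x-\hat y||b|^2\big)\\
+C\alpha\big(|a-b|^2+|\hat x-\hat y|^2|b|^2\big)+4C_0\delta^2|a|^2.
\end{multline*}
Since $|p|^2=o(\alpha)$, we get $D^2\hat\phi<C_1\alpha\J+\kappa\,\mathrm{Id}$ for large $\alpha$. Apply \eqref{sums}, with $\beta=C_1\alpha$, to $u-\frac\kappa2|x-\hat x|^2$ and $v+\frac\kappa2|y-\hat y|^2$. We obtain $X,Y$ with
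\[
(P,X+\kappa\,\mathrm{Id})\in\ol J^{2,+}u(\hat x),\qquad(Q,Y-\kappa\,\mathrm{Id})\in\ol J^{2,-}v(\hat y).
\]

If $\hat x\in\pl_i\cO$, then $\hat z_i\le0$, so $b_i^R(p,\hat\zeta)\ge0$ by Lemma \ref{signlem}. By \eqref{bR},
\[
B_i(\hat x,u(\hat x),P)\ge b_i(\hat x,p)-o(1)>-\rho.
\]
If $\hat y\in\pl_i\cO$, then $\hat z_i\ge0$, so $b_i^R(p,\hat\zeta)\le0$ and
\[
B_i(\hat y,v(\hat y),Q)\le b_i(\hat y,p)\le\rho/2+2L_1R|\hat x-\hat y|<\rho.
\]
Therefore the inequalities for $F$ hold at both points. By (F1)--(F3),
\[
2\rho\le F(Y-\kappa\,\mathrm{Id},Q,v(\hat y),\hat y)-F(X+\kappa\,\mathrm{Id},P,u(\hat x),\hat x)\le2L_F\kappa+o(1),
\]
which contradicts the choice of $\delta$.
\end{proof}

\section{Necessity of the $C^{1,1}$ test function}

For $\ep\ge0$, consider on $\gO_m$ the problem
\begin{equation}\tag{P$_\ep$}
u+G(D^2u,Du,x)=\ep\Delta u\ \text{ in }\gO_m,\qquad H_i(Du)=0\ \text{ on }\pl_i\gO\times\R^m.
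\end{equation}

\begin{theorem}\label{main}
Under {\rm(B1)} and {\rm(B2)}, the following are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm(C)} holds.
\item[(ii)] For each $R>0$ there is $f\in C^1(\R^n)$, with bounded and Lipschitz continuous gradient, which satisfies \eqref{sign} and $f(z)\ge R|z|$.
\item[(iii)] For each $m\ge0$ and $L>0$ there is $C$ with the following property. Let $G(X,p,x)$ be degenerate elliptic and Lipschitz continuous, with Lipschitz constant at most $L$ in $x$. If $u$ is a bounded subsolution of {\rm(P$_\ep$)} and $v$ is a bounded supersolution of {\rm(P$_{\ep'}$)}, with $\ep,\ep'\ge0$, then
\[
u(x)-v(y)\le C\big(|x-y|+|\sqrt\ep-\sqrt{\ep'}|\big)\qquad(x,y\in\ol\gO_m).
\]
\item[(iv)] For $m=k$ and each $L>0$ there is $C$ with the following property. Let $G=G(p,x)$ have supremum norm and Lipschitz constant at most $L$. If $0<\ep<1$, $u$ is a bounded subsolution of {\rm(P$_\ep$)}, and $v$ is a bounded supersolution of {\rm(P$_0$)}, then $u\le v+C\sqrt\ep$.
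\end{itemize}
If the $H_i$ are positively one-homogeneous, these conditions imply comparison for every $F$ satisfying {\rm(F1)--(F3)}.
\end{theorem}

The last assertion follows from Lemma \ref{homog} and Theorem \ref{comp}, and (iv) is a special case of (iii).

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} implies {\rm(iii)}]
Given (C), choose $K\supset\{|p|\le R\}$ and set $f(z)=\max_K(z\cdot p-\eta(p))+\max_K\eta$. By strong convexity, the maximizer is unique, depends Lipschitz continuously on $z$, and equals $Df(z)$. Lemma \ref{signlem} gives (ii).

Given (ii), take $R=L$ and put $\tilde f(z,z')=f(z)+L\sqrt{1+|z'|^2}$ on $\R^{n+m}$. Let $M$ be a Lipschitz constant of $D\tilde f$, let $a>|\sqrt\ep-\sqrt{\ep'}|$, and let $(\hat x,\hat y)$ maximize
\[
u(x)-v(y)-a\tilde f\big((x-y)/a\big)-\delta\big(\psi_1(x)+\psi_1(y)\big).
\]
By \eqref{sign} and the property of $\psi_1$, the boundary alternatives in the viscosity inequalities fail at both points. Bound $\tilde f$ from above by its tangent paraboloid and apply \eqref{sums} with $\beta=M/a$. The resulting matrices satisfy $X\le Y$ and
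\[
\ep\operatorname{tr}X-\ep'\operatorname{tr}Y\le3\beta(n+m)(\sqrt\ep-\sqrt{\ep'})^2\le Ca.
\]
Hence $u(\hat x)-v(\hat y)\le L|\hat x-\hat y|+Ca+O(\delta)$. Since $\tilde f\ge L|\cdot|$, the maximum is at most $Ca+O(\delta)$. Let $\delta\to0$ and then $a\downarrow|\sqrt\ep-\sqrt{\ep'}|$.
\end{proof}

The remaining implication rests on the next lemma.

\begin{lemma}\label{blow}
Assume {\rm(iv)}. For each $R>0$ there is a lower semicontinuous $f:\R^n\to(-\infty,\infty]$, bounded below and with $f(0)<\infty$, with the following property. If $\varphi$ is smooth and $f-\varphi$ has a finite local minimum at $z$, then
\begin{equation}\label{weak}
f(z)-\Delta\varphi(z)\ge R|z|\qquad\text{and}\qquad z_iH_i(D\varphi(z))\le0\quad(i\in\I).
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1: the Hamiltonians.} Fix a smooth $\chi$ on $\R$ with $\chi=0$ on $(-\infty,0]$, $0<\chi'\le1$ on $(0,\infty)$, and $\chi'=1$ on $[1,\infty)$. Put $Y(y)=\sum_{\I}\chi(y_i)e_i\in\ol\gO$ for $y\in\R^k$. Denote points of $\ol\gO_k$ by $(x,x')$ and gradients by $(p,p')$. For $0<s<1$, let $\ep=s^4$ and
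\begin{align*}
V&=\{(x,x'):x=s^2Y(x'/s)\},\qquad E(x',p,p')=p'+sDY(x'/s)^Tp,\\
\cN&=\{(x',p,p'):E=0,\ H_i(p)\le0\text{ for every }i\text{ with }x_i'\le0\},\\
G&=-R\min\{1,|x-s^2Y(x'/s)|\}-\min\{1,\dist((x',p,p'),\cN)\}.
\end{align*}
Then $G$ is admissible in (iv) with $L=2R+1$, for every $s$.

The function $v$ equal to $0$ on $V$ and to $R+1$ elsewhere is a supersolution of (P$_0$). Off $V$, this follows from $G\ge-R-1$. On $V$, the gradient of a test function is normal to $V$, which means that $E=0$. Then either $H_i(p)>0$ for some $i$ with $x_i'\le0$, and hence $x_i=0$, or else $(x',p,p')\in\cN$ and $G=0$.

For constants $1\ll A\ll A'$ independent of $s$, let $\theta=s^2(A\psi(x/s^2)+A')$. Then $-\theta$ and $R+1+\theta$ are a classical subsolution and supersolution of (P$_\ep$). Let $u$ be the function given by Perron's method. By (iv), $u_*\le u^*\le Cs^2$ on $V$. Set
\[
\cD=\{(z,y):z+Y(y)\in\gO\},\qquad W_s(z,y)=s^{-2}u_*\big(s^2(z+Y(y)),sy\big),
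\]
and let $W$ be the lower half-relaxed limit of $W_s$ on $\ol\cD$ as $s\to0$ (see \cite[Section 6]{CIL}). Then $W$ is lower semicontinuous, $-C\le W\le\infty$, and $W(0,y)\le C$.

{\sc Step 2: the limit inequalities.} Write $x_i=z_i+\chi(y_i)$, so that the faces of $\cD$ are $\{x_i=0\}$. Suppose that $W-\phi$ has a finite local minimum at $(z,y)\in\ol\cD$, and that $H_i(D_z\phi)<0$ there for each $i$ with $x_i=0$. We claim that, at this point,
\begin{equation}\label{lim}
W-\Delta_z\phi\ge R|z|,\qquad D_y\phi=0,\qquad H_i(D_z\phi)\le0\ \text{ if }y_i<0.
\end{equation}
We may assume that the minimum is strict. Along a sequence $s\to0$ there are local minimum points $(z_s,y_s)\to(z,y)$ of $W_s-\phi$, with $W_s(z_s,y_s)\to W(z,y)$. The corresponding test function $\Phi$ for $u_*$ satisfies
\[
D_x\Phi=D_z\phi,\qquad E(sy_s,D\Phi)=sD_y\phi,\qquad\ep\Delta\Phi=s^2\Delta_z\phi+O(s^4).
\]
The boundary alternative is excluded for small $s$. Dividing the equation by $s^2$, we get
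\[
W_s-\Delta_z\phi-R|z_s|\ge s^{-2}\min\{1,\dist((sy_s,D\Phi),\cN)\}+O(s^2).
\]
This gives the first assertion, and shows that the distance is $O(s^2)$. For bounded $p$, the map $E$ is Lipschitz continuous uniformly in $s$. Hence $sD_y\phi=O(s^2)$, which gives the second assertion. If $y_i<0$, a point of $\cN$ within distance $O(s^2)$ has $x_i'<0$. Hence $H_i(D_z\phi)\le O(s^2)$, which gives the third.

{\sc Step 3: $W$ does not depend on $y$ in $\cD$.} For fixed $z_0$, the section $\{y:(z_0,y)\in\cD\}$ is a product of open intervals. Given two of its points $y^0,y^1$, with $W(z_0,y^0)<\infty$, choose an open box containing them and compactly contained in the section. Let $\beta$ be smooth and strictly convex on the box, infinite at its boundary, with minimum $0$ at $y^1$. Minimize $W+A|z-z_0|^2+\delta\beta(y)$ for $z$ near $z_0$. For large $A$, \eqref{lim} forces $y=y^1$ at the minimum point. Letting $A\to\infty$ and then $\delta\to0$, we obtain $W(z_0,y^1)\le W(z_0,y^0)$.

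Thus $W(z,y)=f(z)$ in $\cD$, where $f$ is lower semicontinuous and bounded below on $\R^n$, and $f(0)\le C$. Now \eqref{lim} gives the first inequality of \eqref{weak}. It also gives the second when $z_i>0$: take $y_i=-1$ and the other $y_j$ large.

{\sc Step 4: the case $z_i<0$.} First, if $W-\phi$ has a finite local minimum at a point lying on the $i$th face only, then
\begin{equation}\label{strong}
H_i(D_z\phi)\ge0.
\end{equation}
Otherwise we could apply Step 2 to $\phi-\delta x_i+Ax_i^2$, with $\delta>0$ small and $A$ arbitrarily large, and contradict the first inequality of \eqref{lim}.

Next, $W(P_0)\ge f(z_0)$ at each point $P_0=(z_0,y_0)$ lying on the $i$th face only. If not, there is $c>W(P_0)$ such that $W>c$ in $\cD$ near $P_0$. For large $A$, a minimum point $P_1$ of $W+A|P-P_0|^2$ is close to $P_0$ and satisfies $W(P_1)<c$. So $P_1$ also lies on the $i$th face only. Because of the gap between $W(P_1)$ and $c$, the function $W+A|P-P_0|^2-A'x_i$ has a local minimum at $P_1$ for every $A'>0$. This contradicts \eqref{strong} when $A'$ is large.

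Finally, let $f-\varphi$ have a finite local minimum at $z$, with $z_i<0$. Choose $y$ with $\chi(y_i)=-z_i$ and the other $y_j$ large. Increasing $y_i$ moves $(z,y)$ into $\cD$, so $W(z,y)\le f(z)$. Since $W\ge f$ nearby, $W-\varphi$ has a local minimum at $(z,y)$. Then \eqref{strong} gives $H_i(D\varphi(z))\ge0$.
\end{proof}

We now pass to the convex envelope of $f$, in the spirit of \cite{ALL}.

\begin{proof}[Proof that {\rm(iv)} implies {\rm(i)}]
Take $f$ from Lemma \ref{blow}. Let $\eta_R=f^*$ be its convex conjugate, and let $g=f^{**}$.

For $|p|\le R$, apply \eqref{weak} at a minimum point of $f-p\cdot z+\delta|z|^2$. It shows that the minimum is at least $-2n\delta$. Hence $f\ge g\ge R|z|$, and
\begin{equation}\label{bounds}
-f(0)\le\eta_R(p)\le0\qquad\text{for }|p|\le R.
\end{equation}

{\sc The inequality $\eta_R\circ T_i\le\eta_R$.} Suppose that $f\ge p\cdot z-c$ on $\R^n$, and let $q=T_ip$. We show that $f\ge q\cdot z-c$. This is clear on $\{z_i=0\}$. Let $\sigma=\pm1$, $b>0$ and $\Lambda=\mathrm{Lip}(H_i)$. On the slab $0\le\sigma z_i<b$, consider
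\[
f(z)-q\cdot z+c+\delta\Big(\sqrt{1+|z|^2}+\Lambda\sigma z_i+\frac1{b-\sigma z_i}\Big).
\]
Since $f-q\cdot z$ is bounded below on the slab, a negative infimum would be attained at a point with $\sigma z_i>0$. There the test function has gradient $q-\delta a-\sigma te_i$, with $|a|\le1$ and $t>\Lambda\delta$. As $H_i(q)=0$, this gives $\sigma H_i\ge t-\Lambda\delta>0$, contrary to \eqref{weak}. Letting $\delta\to0$ and $b\to\infty$ proves the claim.

{\sc Regularity of $g$.} Let $P_t$ be the heat semigroup, and let $w$ be convex and Lipschitz continuous with $0\le w\le g$. The function $U=e^{-t}P_tw$ solves $U_t+U=\Delta U$. By \eqref{weak}, the function $f-U+\delta(|z|^2+2n)+\delta/(b-t)$ cannot have a negative minimum on $\R^n\times[0,b)$. Hence $U\le f$, and so $U\le g$ because $U(\cdot,t)$ is convex. Letting $w$ increase to $g$, we obtain $P_tg\le e^tg$.

Since $g(0)<\infty$, it follows that $g$ is finite almost everywhere, hence everywhere. Letting $t\to0$ gives $\Delta g\le g$ in the sense of distributions. By convexity, $0\le D^2g\le g\,\mathrm{Id}$. Thus $Dg$ is locally Lipschitz continuous.

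{\sc Conclusion.} By \eqref{bounds}, the subgradients of $\eta_R$ on $\{|p|\le R/2\}$ lie in some ball $\{|z|\le r\}$. Let $M\ge R$ be a Lipschitz constant of $Dg$ on $\{|z|\le r+1\}$. Let $|p|,|q|\le R/2$ and $z\in\pl\eta_R(p)$, so that $p=Dg(z)$. With $a=(q-p)/M$, we have
\[
\eta_R(q)\ge q\cdot(z+a)-g(z+a)\ge\eta_R(p)+z\cdot(q-p)+\frac{|q-p|^2}{2M}.
\]
So $\eta_R$ is Lipschitz continuous and strongly convex on $\{|p|\le R/2\}$.

The set $K_R=\{\eta_R\le0\}$ is closed, convex and invariant under each $T_i$. It contains $\{|p|\le R\}$, and it is bounded because $g$ is finite. Choose $R'$ with $K_R\subset\{|p|\le R'/2\}$. A positive multiple of $\eta_{R'}$ is then a Lipschitz continuous Lagrangian on $K_R$.
\end{proof}

\section{Linear boundary conditions}

In this section $H_i(p)=-\gamma^i\cdot p$, with $\gamma^i_i=1$. Then $T_ip=p-(\gamma^i\cdot p)e_i$, and its transpose is $T_i^*z=z-z_i\gamma^i$.

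Fix a nondecreasing $\chi\in C^2(\R)$ with $\chi(t)=t_+^3$ for $t\le1$ and $\chi$ constant for $t\ge2$. For $(x,y)\in\ol\gO_k$, put $Y(y)=\sum_\I\chi(y_i)e_i$ and $\varrho=\min\{1,|x-Y(y)|\}$. Consider the equation
\begin{multline}\label{bell}
u-|D_yu+DY^TD_xu|-\sum_{i\in\I}\min\{1,(-y_i)_+\}\,(H_i(D_xu))_+\\
-\varrho^2\max_{|w|\le1}w\cdot D^2_xu\,w=\varrho\quad\text{in }\gO_k,
\end{multline}
with the boundary conditions $H_i(D_xu)=0$. It is a Bellman equation with bounded Lipschitz coefficients, so (F1)--(F3) hold.

\begin{theorem}\label{linear}
For linear $H_i$ satisfying {\rm(B2)}, the following are equivalent.
\begin{itemize}
\item[(i)] Comparison holds on every $\gO_m$ for every $F$ satisfying {\rm(F1)--(F3)}.
\item[(ii)] Comparison holds for \eqref{bell}.
\item[(iii)] Condition {\rm(DI)} holds.
\item[(iv)] Condition {\rm(C)} holds.
\end{itemize}
\end{theorem}

The proof needs two lemmas. A word $i_1\dots i_\ell$ in $\I$ and a point $p^0$ determine an \emph{orbit} $p^l=T_{i_l}p^{l-1}$, whose \emph{length} is $\sum_l|p^l-p^{l-1}|$. The connection between (DI), dual norms and orbits of bounded length comes from \cite{DR,VEB,KV}. We need the following quantitative form of its failure.

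\begin{lemma}\label{orbit}
Suppose that {\rm(DI)} fails. Then there are a nonempty $I\subset\I$ and $c,C>0$ with the following property, where $d=\dist(\cdot,\Sigma_I)$. For each $N\ge1$ there is an orbit $p^0,\dots,p^\ell$ with letters in $I$ such that $\ell\le CN^k$, $d(p^0)=1$, $d(p^\ell)\ge1/4$, and
\begin{equation}\label{big}
|\gamma^{i_l}\cdot p^{l-1}|\ge c\,d(p^{l-1})>0
\end{equation}
for at least $N$ values of $l$.
\end{lemma}

\begin{proof}
Write $d_J=\dist(\cdot,\Sigma_J)$. A \emph{$J$-block} is a word whose set of letters is $J$ and whose last letter occurs only once. Every word in $J$ is a succession of $J$-blocks followed by a word that omits a letter of $J$. Call $J$ \emph{good} if, for some $N_0$, every succession of $N_0$ $J$-blocks reduces $d_J$ by at least one half.

Suppose that all nonempty subsets of $J$ are good. We claim that, for every word in $J$:
\begin{itemize}
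\item[(a)] its orbits have length at most $Cd_J(p^0)$;
\item[(b)] for each $N$, its product of projections is within $2^{-N}$ of the product for a word with the same set of letters and at most $CN^{|J|}$ terms.
\end{itemize}
We use induction on $|J|$. By (a) for proper subsets, the length of an orbit along one block, or along the final part of the word, is at most $Cd_J$ of its starting point. These distances decay geometrically, which proves (a). For (b), discard everything after the first $CN$ blocks, at the cost of an error $2^{-N-1}$. Then shorten the remaining pieces by the induction hypothesis, keeping the last letter of each block. The product for each piece is bounded by a constant, so an error $2^{-C'N}$ in each piece suffices. This proves (b).

If all nonempty subsets of $\I$ are good, (a) shows that
\[
\|p\|=\sup\{|p^\ell|+\text{length of the orbit}:\ p^0=p\}
\]
is a norm, with $\|T_ip\|+|\gamma^i\cdot p|\le\|p\|$. Let $B$ be the dual unit ball, and let $p$ be an outward normal at $z\in\pl B$. Then $z\cdot p=\|p\|$ and $z\cdot T_ip\le\|T_ip\|$. Hence $z_i\,\gamma^i\cdot p\ge|\gamma^i\cdot p|$, and (DI) holds.

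So there is a minimal nonempty $I$ that is not good. For each $N$ there are $N$ successive $I$-blocks and a unit vector $p^0\perp\Sigma_I$ whose orbit ends at a point with $d>1/2$. Shortening the blocks as in the proof of (b), we get $N$ blocks with $\ell\le CN^k$ and $d(p^\ell)\ge1/4$. Since $\Sigma_I$ is fixed by the projections, $d>0$ along this orbit.

Finally, consider one block, with starting point $p$ and largest step $\delta$. Let $J\subsetneq I$ be the set of letters that precede the first occurrence of a letter $j$. If $d_J(p)\le C\delta$, then by (a) the orbit stays within $C\delta$ of $p$ until $j$ occurs. So $|\gamma^j\cdot p|\le C\delta$, and $d_{J\cup\{j\}}(p)\le C\delta$. Starting from $J=\emptyset$, we reach $d(p)\le C\delta$. Since $d\le Cd(p)$ along the block, its largest step satisfies \eqref{big}.
\end{proof}

\begin{lemma}\label{moves}
Suppose that comparison holds for \eqref{bell}. Then there is a continuous function $g$ near $0\in\R^n$, with $g(0)=0$ and $g(z)\ge|z|$, such that for small $z\ne0$, $|w|\le|z|$ and $0<\delta\le1/2$,
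\begin{align}
g(z)&\ge e^{-C|z|^{1/3}}g(T_i^*z),\label{m1}\\
g(z)&\ge e^{-C|z|^{1/3}-2\delta^2}\min\{g(z+\delta w),g(z-\delta w)\}.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
The constants $0$ and $1$ are a subsolution and a supersolution. By Perron's method and comparison, there is a continuous solution $u\ge0$, and the equation gives $u\ge\varrho$. The function equal to $0$ on $\{x=Y(y)\}$ and to $1$ elsewhere is a supersolution; on the graph this is checked as in Step 1 of Lemma \ref{blow}. Hence $u=0$ on the graph.

Let $U(z,y)=u(z+Y(y),y)$ and $\cD=\{z+Y(y)\in\gO\}$. Near the origin in $\cD$, $U$ is a supersolution of each of
\begin{equation}\label{three}
U\ge|D_yU|,\qquad U\ge-(-y_i)_+\gamma^i\cdot D_zU,\qquad U\ge|z|^2\,e\cdot D_z^2U\,e\quad(|e|\le1).
\end{equation}
Such inequalities pass to the restrictions of $U$ to lines and planes containing the directions of differentiation, as one sees by penalizing the other variables. In particular, moving $y$ along a segment of length $t$ in $\cD$ changes $U$ by at most a factor $e^t$. By continuity, the endpoints may lie on $\pl\cD$.

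Put $s=s(z)=(\Lambda|z|)^{1/3}$, with $\Lambda=2+3\max|\gamma^i|$, and define $g(z)=U(z,(s,\dots,s))$. All points $z'$ used below satisfy $|z'|<s^3$. They therefore stay off the $j$th face as long as $y_j=s$. Changing $y$ from $(s,\dots,s)$ to $(s(z'),\dots,s(z'))$ at the end costs a factor $e^{Cs}$.

With $y=(s,\dots,s)$, the function $\varphi(t)=U(z+tw,y)$ satisfies $\varphi''\le4\varphi$ for $|t|<1/2$. Hence $\varphi(0)\ge\min\varphi(\pm\delta)/\cosh2\delta$, which gives \eqref{m2}.

We turn to \eqref{m1}. If $z_i>0$, move $y_i$ from $s$ to $-s$. Use the second inequality in \eqref{three} to move $z$ with velocity $-s\gamma^i$ until it reaches $T_i^*z$, which takes time $z_i/s\le s$. Then move $y_i$ back to $s$. By continuity, $U$ increases in all by at most a factor $e^{5s}$.

If $z_i<0$, let $\varphi(\tau,t)$ be the value of $U$ at $T_i^*z+\tau\gamma^i$, with $y_i=t$ and the other $y_j$ equal to $s$. Put $t_0=|z_i|^{1/3}$ and $t_1=2^{1/3}t_0$. On the set $\{0\le t<t_1,\ -t^3\le\tau<\ep\}$, minimize
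\[
e^t\varphi(\tau,t)+\frac{\ep\tau^2}{\ep-\tau}+\frac\ep{t_1-t}.
\]
At a minimum point with $t>0$, the test function would violate $\varphi+\varphi_t\ge0$. On the face $\tau=-t^3$ it would also violate the boundary condition $-\varphi_\tau\ge0$. So the minimum is attained at $t=0$. Letting $\ep\to0$ gives $e^{t_0}\varphi(z_i,t_0)\ge\varphi(0,0)$. Moving $t$ to $s$ on both sides gives \eqref{m1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Assume (DI), and let $\sigma$ be the support function of $B$. If $\gamma^i\cdot p>0$, every $z\in\pl\sigma(p)$ has $z_i\ge1$. If $\gamma^i\cdot p<0$, every such $z$ has $z_i\le-1$. Integrating from $p$ to $T_ip$, we get
\begin{equation}\label{para}
\sigma(T_ip)\le\sigma(p)-|\gamma^i\cdot p|.
\end{equation}
Since $|T_ip|^2-|p|^2\le C|p||\gamma^i\cdot p|$, the function $A\sigma^2+|p|^2$ is a Lagrangian for large $A$. (This is the regularization used in \cite{IK}.) So (iii) implies (iv). By Lemma \ref{homog}, (iv) implies (Q). Condition (Q) passes to $\gO_m$ on adding the squares of the passive components, so Theorem \ref{comp} gives (i). Clearly (i) implies (ii).

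It remains to derive a contradiction from (ii) and the failure of (DI). Take $I$ and $d$ from Lemma \ref{orbit}, and $g$ from Lemma \ref{moves}. Let $Z=\Sigma_I^\perp$, the span of the $\gamma^i$, $i\in I$. It is invariant under $T_i^*$, $i\in I$, and $|p\cdot z|\le d(p)|z|$ for $z\in Z$. Put $\kappa=1/(6k)$. We claim that for $z_0\in Z$, with $r=|z_0|>0$ small, there is $z_1\in Z$ such that
\begin{equation}\label{amp}
2r\le|z_1|\le Cr\qquad\text{and}\qquad g(z_0)\ge e^{-Cr^{\kappa/2}}g(z_1).
\end{equation}
Iterating \eqref{amp} until a fixed small radius is reached, we find that $g$ has a positive lower bound on $Z\setminus\{0\}$ near $0$. This contradicts the continuity of $g$ at $0$.

To prove the claim, let $\delta=r^\kappa$ and $N=\lceil r^{-3\kappa/2}\rceil$. Take the orbit of Lemma \ref{orbit}, so that $\ell\le Cr^{-1/4}$, and mark $N$ indices $l$ at which \eqref{big} holds. We move a point $z\in Z$, starting at $z_0$, by two kinds of moves. A \emph{projection} replaces $z$ by $T_i^*z$. A \emph{splitting along $w$} replaces $z$ by whichever of $z\pm\delta w$ has the smaller value of $g$. We stop as soon as $|z|\ge2r$.

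If $|p^\ell\cdot z_0|<\delta r/8$, first split along the vector $w\in Z$ with $|w|=r$ and $p^\ell\cdot w=d(p^\ell)r$. After changing the sign of the orbit if necessary, we have in all cases $p^\ell\cdot z\ge\delta r/8$.

Now let $l=\ell,\ell-1,\dots,1$, and write $i=i_l$ and $p=p^{l-1}$. Project by $T_i^*$. Then $z_i=0$, and the new value of $p\cdot z$ equals the old value of $p^l\cdot z$. If $l$ is marked, split next along
\[
w=c_1\Big(2\,\frac{p\cdot z}{p\cdot\gamma^i}\,\gamma^i-z\Big).
\]
By \eqref{big}, $|w|\le|z|$ for a small fixed $c_1>0$. We have
\[
p\cdot(z+\delta w)=(1+c_1\delta)\,p\cdot z,\qquad T_i^*(z-\delta w)=(1+c_1\delta)z.
\]
If the splitting selects $z-\delta w$, we project once more by $T_i^*$. In either case $p\cdot z$ has been multiplied by $1+c_1\delta$.

If the procedure never stopped, we would have at the end
\[
2r>p^0\cdot z\ge(1+c_1\delta)^N\delta r/8.
\]
This is impossible for small $r$, since $N\delta\ge r^{-\kappa/2}$. So the procedure stops at a point $z_1$ with $2r\le|z_1|\le Cr$. By \eqref{m1} and \eqref{m2}, the total loss in the exponent is at most
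\[
C(\ell+2N+1)r^{1/3}+2(N+1)\delta^2\le Cr^{\kappa/2}.
\]
This proves \eqref{amp}.
\end{proof}

\begin{remark}\label{sharp}
Suppose that (B2) holds and that all principal minors of $(\gamma^i_j)_{i,j\in\I}$ are nonzero. Then the conditions of Theorem \ref{linear} are also equivalent to the stability of $\Gamma_i=\{\gamma^i\}$. So, for such conditions, the stability hypothesis in Theorem \ref{comp}(a) cannot be weakened.

Indeed, stability implies (C) by Theorem \ref{eta}. Conversely, assume (DI). Along an $I$-block, the orbit of $p\in\R^I$ meets every hyperplane $\{H_i=0\}$, $i\in I$, so its length is at least $c|p|$. By \eqref{para}, each block contracts $\sigma$ on $\R^I$ by a fixed factor less than one. The sequences in Definition \ref{stable} have the form $p^{l+1}=T_ip^l+te_i$ with $|t|\le1$. By linearity and induction on $|I|$, the terms $te_i$ contribute a bounded amount during each block. Hence the sequences are uniformly bounded.
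\end{remark}

\begin{example}
On the quadrant, let $H_1(p)=-p_1-\lambda p_2$ and $H_2(p)=-p_2+\lambda p_1$, with $\lambda\ge0$. Condition (B2) holds for every $\lambda$. For $\lambda<1$ the directions are stable. For $\lambda\ge1$ there are orbits of unbounded length, contrary to \eqref{para}. Thus comparison holds for \eqref{bell} exactly when $\lambda<1$, and it fails at the critical value $\lambda=1$.
\end{example}

\end{document}
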